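\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Discrepancy of lattice points on the sphere]{On the spherical cap discrepancy of the lattice points on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for squarefree $n\equiv 3\pmod 8$, the integer points on the sphere $x_1^2+x_2^2+x_3^2=n$ have spherical cap discrepancy $O(n^{-7/120+\epsilon})$. The Weyl-type estimates of Humphries and Radziwi\l\l{} give the exponent $1/18$.
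\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate of convergence in Linnik's problem on the sphere. Let $\Ee(n)=\{x\in\Zz^3:|x|^2=n\}$, let $\sigma$ be the invariant probability measure on $S^2$, and put
$$
D(n)=\sup_{C}\left|\frac{\#\{x\in\Ee(n):x/\sqrt n\in C\}}{\#\Ee(n)}-\sigma(C)\right|,
$$
where $C$ runs over all spherical caps. For squarefree $n\equiv3\pmod 8$ we shall prove that
$$
D(n)\ll_\epsilon n^{-7/120+\epsilon}.
$$
Duke \cite{Du} and Golubeva and Fomenko \cite{GF}, building on Iwaniec \cite{Iw87}, showed that $D(n)$ tends to zero, and their methods save a small power of $n$ (see also \cite[\S3.2]{BRS}). The strongest earlier estimates that we know of are those of Humphries and Radziwi\l\l{} \cite{HR}. They yield $D(n)\ll n^{-1/18+\epsilon}$, and the exponent $1/18$ is recorded in \cite{HR} for bands around the equator. Our exponent is far from optimal: the Lindel\"of hypothesis would give $1/6$.

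The exponent $1/18$ comes from the cubic moment of quadratic twists of modular $L$-functions \cite{CI,Yo,PY}. That moment bounds the Weyl sum of a typical spherical harmonic with the strength of the Weyl subconvexity bound. We do better on average over the harmonics of degree about $T$, as soon as $T$ exceeds $n^{1/20}$.

\subsection{Statement of the main result}

The bound for $D(n)$ is a consequence of a mean value estimate for Fourier coefficients of half-integral weight. For even $\ell\ge2$ and $4\mid N$, put $k=\ell+3/2$ and
\begin{equation}\label{Fdef}
\Ff_\ell(n;N)=\frac{\Gamma(k-1)}{(4\pi n)^{k-1}}\sum_{g}|c_g(n)|^2,
\end{equation}
where $g=\sum c_g(m)e(mz)$ runs over an orthonormal basis of the cusp forms of weight $k$ for $\Gamma_0(N)$. The normalizations are given in \S\ref{half}.

\begin{thm}\label{main}
Let $\epsilon>0$, let $n$ be odd and squarefree, and let $1\le T\le n^{1/5}$. Then
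$$
\sum_{\substack{2\le\ell\le 2T\\ \ell\ \mathrm{even}}}\ell\,\Ff_\ell(n;4)\ll_\epsilon n^{5/12+\epsilon}T^{1/3}.
$$
\end{thm}

An estimate of Weyl strength for this sum would be $n^{1/3+\epsilon}T^2$. Using \cite{HR} for degrees below $n^{1/20}$ and Theorem \ref{main} above that point, we obtain our main application.

\begin{cor}\label{disc}
For squarefree $n\equiv3\pmod 8$ we have $D(n)\ll_\epsilon n^{-7/120+\epsilon}$.
\end{cor}

The constant here is ineffective, because we use Siegel's bound $\#\Ee(n)\gg n^{1/2-\epsilon}$.

The framework of the proof is due to Iwaniec \cite{Iw87}, who obtained $\Ff_\ell(n;4)\ll_\ell n^{3/7+\epsilon}$. From him we take the average over auxiliary levels, the factorization of Sali\'e sums, and the use of the level as the inner variable in the Cauchy--Schwarz inequality. Iwaniec estimates the resulting incomplete Kloosterman sums by Weil's bound. We use instead the Kuznetsov formula, in the manner of Deshouillers and Iwaniec \cite{DI}, and we sum over the weight before making any estimate.

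One index of our Kloosterman sums is very large. We treat it with a density estimate rather than with bounds towards the Ramanujan conjecture, as is done by Topacogullari \cite{To} and Pascadi \cite{Pa}. The latter paper applies spectral methods to the bilinear forms with Kloosterman fractions of Duke, Friedlander and Iwaniec \cite{DFI}. Our forms are more special, since one of the variables has a factor whose size we can choose.

\subsection{Lattice points in small caps}

Bourgain and Rudnick \cite{BR} conjectured that a cap of angular radius $\rho\le n^{-\delta}$ contains $O(n^\epsilon(1+n^{1/2}\rho^2))$ of the points $x/\sqrt n$. Theorem \ref{main} gives the following bound.

\begin{cor}\label{caps}
Let $n$ be odd and squarefree and let $n^{-1/6}\le\rho\le1$. Every cap of angular radius $\rho$ contains
$$
\ll_\epsilon n^{\epsilon}\left(n^{1/2}\rho^2+n^{11/24}\rho^{5/6}\right)
$$
of the points $x/\sqrt n$ with $x\in\Ee(n)$.
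\end{cor}

The same argument with the Weyl-type estimate (Lemma \ref{weyl} below) has $n^{5/12}$ as its second term, which is larger when $\rho<n^{-1/20}$.

\subsection{Outline of the proof}

In this sketch we ignore smooth weights and the primes dividing $2n$. A form of level $4$ also has level $4p$. We may therefore use positivity to pass to level $4p$, and then average over primes $p\asymp Q$. After the Petersson formula, the sum over $\ell$ and the evaluation of the Sali\'e sums, the left-hand side of Theorem \ref{main} is bounded by something like
$$
QT^2+\frac{n^{1/2}}{QAB}\Bigg|\sum_{p\asymp Q}\sum_{a\asymp A}\sum_{b\asymp B}\left(\frac{pab}{n}\right)e\left(\frac{4n\,\ov{pa}}{b}\right)\Bigg|,
$$
where in the hardest case $QAB\asymp n/T^2$.

We apply the Cauchy--Schwarz inequality with $a$ and $b$ outside, which removes the character from these two variables. The diagonal contributes $n^{1/2}Q^{-1/2}$. The other terms are smooth sums
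$$
\sum_{a\asymp A}\sum_{b\asymp B}e\left(\frac{4n(p'-p)\ov{pp'a}}{b}\right).
$$
Poisson summation and the Kuznetsov formula turn each of them into a first moment of $\lambda_f(4n(p'-p))L(1/2,f)$, over forms $f$ of level $pp'$ and spectral parameter at most $T$. H\"older's inequality and the large sieve then bound the smooth sum by $(AB)^{1/2}n^{1/4}$. This saves the required factor $Q$ if
$$
Q=(n/T^4)^{1/6},
$$
and then $n^{1/2}Q^{-1/2}=n^{5/12}T^{1/3}$.

The spectral argument does not suffice when one of $a,b$ is very short. In that case we use the oscillation of the character in the other variable.

\section{Preliminaries}

Throughout, $n$ is odd, squarefree and large, and $\chi(m)=\left(\frac mn\right)$. In a fraction $\ov a/b$, the bar denotes the inverse modulo $b$. The value of $\epsilon$ may change from line to line.

\subsection{Spherical harmonics}

Let $P_\ell$ be the Legendre polynomial. For $\xi\in S^2$ put
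$$
W_\ell(m;\xi)=\sum_{x\in\Ee(m)}P_\ell\left(\xi\cdot x/\sqrt m\right).
$$
This vanishes for odd $\ell$. We need the following form of the Erd\H{o}s--Tur\'an inequality.

\begin{lem}\label{ET}
If $\Ee(n)\neq\emptyset$, then for every integer $T_0\ge1$,
$$
D(n)\ll\frac1{T_0}+\frac1{\#\Ee(n)}\sup_\xi\sum_{1\le\ell\le T_0}\ell^{-1/2}|W_\ell(n;\xi)|.
$$
\end{lem}

\begin{proof}
Let $C$ have centre $\xi$ and radius $\alpha$. The indicator function of $[-\alpha,\alpha]\subset\Rr/2\pi\Zz$ lies between two even trigonometric polynomials of degree at most $T_0$, each at $L^1$-distance $O(1/T_0)$ from it \cite[Chapter 1]{Mo}. Write either one as $\sum_{\ell\le T_0}c_\ell P_\ell(\cos\theta)$. Then $c_0=\sigma(C)+O(1/T_0)$.

For $\ell\ge1$ we have the classical inequalities \cite[Chapter VII]{Sz}
$$
(\sin\theta)^{1/2}P_\ell(\cos\theta)\ll\ell^{-1/2},\qquad P_{\ell-1}(\cos\theta)-P_{\ell+1}(\cos\theta)\ll\ell^{-1/2}.
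$$
They give
$$
c_\ell=\tfrac12\big(P_{\ell-1}(\cos\alpha)-P_{\ell+1}(\cos\alpha)\big)+O(\ell^{1/2}/T_0)\ll\ell^{-1/2}.
$$
It remains to sum over $x\in\Ee(n)$, with $\theta$ the angle between $x$ and $\xi$.
\end{proof}

The next lemma combines the period formula and the moment bound of \cite[\S2]{HR}. It is the only place where the cubic moment enters.

\begin{lem}[Humphries--Radziwi\l\l]\label{weyl}
Let $n\equiv3\pmod8$ be squarefree and let $1\le T\le n^{1/12}$. If $\mathcal H_\ell$ is an orthonormal basis of the spherical harmonics of degree $\ell$, then
$$
\sum_{T\le\ell<2T}\ \sum_{\phi\in\mathcal H_\ell}\Big|\sum_{x\in\Ee(n)}\phi(x/\sqrt n)\Big|^2\ll n^{5/6+\epsilon}T^2.
$$
\end{lem}

By the addition theorem, the sum over $\phi$ is at least $(2\ell+1)W_\ell(n;\xi)^2$. Under the same hypotheses we therefore have
\begin{equation}\label{smallT}
\sum_{T\le\ell<2T}|W_\ell(n;\xi)|\ll n^{5/12+\epsilon}T.
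\end{equation}

\subsection{Forms of half-integral weight}\label{half}

For odd $d$ let $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod4$. Our forms have weight $k=\ell+3/2$ with $\ell\ge2$ even, and multiplier $\left(\frac cd\right)\varepsilon_d$, the cube of the theta multiplier. The norm is
$$
\|g\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|g(x+iy)|^2y^{k-2}\,dx\,dy.
$$
The Petersson formula \cite[Theorem 3.6]{Iw97} reads
\begin{equation}\label{petersson}
\Ff_\ell(n;N)=1+2\pi i^{-k}\sum_{N\mid c}\frac{K(c)}{c}J_{\ell+1/2}\left(\frac{4\pi n}{c}\right),
\end{equation}
where
$$
K(c)=\sum_{d\bmod c}\ov{\varepsilon_d}\left(\frac cd\right)e\left(\frac{n(d+\ov d)}{c}\right).
$$
For an odd prime $p$, an orthonormal basis of level $4$ becomes an orthonormal system of level $4p$ after division by $(p+1)^{1/2}$. Hence
\begin{equation}\label{embed}
\Ff_\ell(n;4)\le(p+1)\Ff_\ell(n;4p).
\end{equation}

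\subsection{Kuznetsov formula}

Let $q$ be a product of two distinct odd primes. We write $\sum_f$ for a sum over the whole spectrum of $\Gamma_0(q)$: holomorphic cusp forms, Maass cusp forms, and Eisenstein series at $1/2+it$, the last with an integral over $t$. We let $T_f$ be the weight or the absolute value of the spectral parameter.

We choose the basis to consist of eigenfunctions of the Hecke operators prime to $q$ and of the Atkin--Lehner involutions, and we take the Maass forms to be even or odd. Each $f$ then comes from a newform $f^*$ of some level $q_f\mid q$, or from the Eisenstein series $f^*$ of level $q_f=1$. Its Fourier coefficients, normalized by $\lambda_f(1)=1$, satisfy
\begin{equation}\label{Df}
D_f(w):=\sum_{h\ge1}\frac{\lambda_f(h)}{h^{w}}=L(w,f^*)\prod_{p\mid q/q_f}\big(1\pm p^{1/2-w}\big).
\end{equation}
In the Eisenstein case $L(w,f^*)=\zeta(w+it)\zeta(w-it)$. The harmonic weights $\omega_f$ satisfy $\omega_f\ll q^{-1}(q(1+T_f))^\epsilon$ for cusp forms \cite{HL}, and $\omega_f\ll q^{-1}|\zeta(1+2it)|^{-2}$ for Eisenstein series.

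The formula below is \cite[Theorem 1]{DI} for the pairs of cusps $(\infty,0)$ and $(\infty,\infty)$; see also \cite{KY}. For the bounds on the transforms see \cite[Lemma 7.1]{DI} and \cite[\S2]{BHM}. We have inserted Selberg's bound for the exceptional eigenvalues.

\begin{lem}\label{kuz}
Let $(q_1,q_2)=(q,1)$ or $(1,q)$, let $m,h$ be non-zero integers, and let $\varphi\in C_c^\infty(0,\infty)$. Then
$$
\sum_{\substack{b\ge1\\(b,q_1)=1}}\frac{S(m\ov{q_1},h;q_2b)}{q_2b\sqrt{q_1}}\,\varphi\left(\frac{4\pi\sqrt{|mh|}}{q_2b\sqrt{q_1}}\right)=\sum_f\omega_f\lambda_f(|m|)\lambda_f(|h|)\widetilde\varphi(f).
$$
Here $\widetilde\varphi(f)$ is a Bessel transform of $\varphi$ times a bounded factor, and it depends on $m,h$ only through their signs. If $\varphi$ is supported on $x\asymp X$ and $\varphi^{(i)}\ll_iX^{-i}$ for all $i$, then for every $M\ge0$
$$
\widetilde\varphi(f)\ll_M\frac{1+|\log X|}{1+X}\left(1+\frac{T_f}{1+X}\right)^{-M}.
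$$
For exceptional Maass forms the right-hand side is to be multiplied by $1+X^{-1/2}$.
\end{lem}

\subsection{Spectral mean values}

\begin{lem}\label{means}
Let $U\ge1$, $\tau\in\Rr$, and $(u,q)=1$. For some absolute constant $C$ we have
\begin{align}
\sum_{T_f\le U}\omega_f|\lambda_f(u)|^2&\ll(quU)^\epsilon\big(U^2+u^{1/2}/q\big),\label{m1}\\
\sum_{T_f\le U}\omega_f|\lambda_f(u)|^4&\ll(quU)^\epsilon\big(U^2+u/q\big),\label{m2}\\
\sum_{T_f\le U}\omega_f|D_f(1/2+i\tau)|^4&\ll(qU)^\epsilon U^2(1+|\tau|)^C.\label{m3}
\end{align}
\end{lem}

\begin{proof}
For Maass forms, \eqref{m1} is the usual consequence of the Kuznetsov formula and Weil's bound; see \cite[Chapter 16]{IK} and \cite[\S2]{To}. For the rest of the spectrum it follows from Deligne's bound and the divisor bound. The identity $\lambda_f(u)^2=\sum_{d\mid u}\lambda_f(d^2)$ reduces \eqref{m2} to \eqref{m1}.

By \eqref{Df} we have $|D_f|\le4|L(\cdot,f^*)|$ on the critical line. For cusp forms, \eqref{m3} is then the standard fourth moment bound. Indeed, the approximate functional equation bounds $L(1/2+i\tau,f^*)^2$ by Dirichlet polynomials of length $(q_fU^2(1+|\tau|)^2)^{1+\epsilon}$, and one applies the spectral large sieve \cite[Theorem 2]{DI} at each level $q_f$. For Eisenstein series, \eqref{m3} follows from the fourth moment of $\zeta$ and the convexity bound.
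\end{proof}

\section{Initial steps for Theorem \ref{main}}

Put $Q=(n/T^4)^{1/6}$. Then $Q\ge n^{1/30}$ and
\begin{equation}\label{Q}
n^{1/2}=Q^3T^2.
\end{equation}
Let $\mathcal M$ be the sum in Theorem \ref{main}. We must show that $\mathcal M\ll n^{1/2+\epsilon}Q^{-1/2}$.

\subsection{The sum over the weight}

Let $\Lambda=8T^2$, and define
$$
\kappa(u)=\Lambda e^{-\Lambda(1-u)},\qquad \kappa_\ell=\int_{-1}^1\kappa(u)P_\ell(u)\,du.
$$
Rodrigues' formula shows that $\kappa_\ell\ge0$, and Legendre inversion gives $\sum_\ell(2\ell+1)\kappa_\ell=2\Lambda$. Since $P_\ell(u)\ge1-\frac12\ell(\ell+1)(1-u)$, we also have $\kappa_\ell\ge1/2$ for $\ell\le2T$. Put
$$
\Phi(x)=\sum_{\substack{\ell\ge2\\ \ell\ \mathrm{even}}}(2\ell+1)i^\ell\kappa_\ell J_{\ell+1/2}(x),\qquad G(x)=\min\big(x^2,1,T^2/x\big).
$$

\begin{lem}\label{Phi}
We have $\Phi(x)=x^{1/2}\sum_\pm e^{\pm ix}g_\pm(x)$, where $x^jg_\pm^{(j)}(x)\ll_jG(x)$ for all $j\ge0$.
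\end{lem}

\begin{proof}
The plane wave expansion is
$$
e^{ixu}=\Big(\frac{\pi}{2x}\Big)^{1/2}\sum_{\ell\ge0}(2\ell+1)i^\ell J_{\ell+1/2}(x)P_\ell(u).
$$
Taking its even part and removing the term $\ell=0$, we find that
$$
\Phi(x)=\Big(\frac{2x}{\pi}\Big)^{1/2}\int_{-1}^1\kappa(u)\Big(\cos(xu)-\frac{\sin x}{x}\Big)du.
$$
For $x\le2$ the integral is $x^2$ times a function whose derivatives are bounded uniformly in $T$. For $x\ge1$ we use
$$
\int_{-1}^1\kappa(u)e^{ixu}du=\frac{\Lambda}{\Lambda+ix}\big(e^{ix}-e^{-2\Lambda-ix}\big).
$$
A smooth partition of unity joins the two ranges.
\end{proof}

\subsection{The sum over the level}

Let $\Pp$ be the set of primes in $(Q,2Q]$ that do not divide $2n$, so that $\#\Pp\gg Q/\log n$. For each $p\in\Pp$, \eqref{embed} and the positivity of $\kappa_\ell$ give
$$
\frac{\mathcal M}{Q}\ll\sum_{\substack{\ell\ge2\\ \ell\ \mathrm{even}}}(2\ell+1)\kappa_\ell\,\Ff_\ell(n;4p).
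$$
We insert \eqref{petersson} and average over $p$. The double series over $\ell$ and $c$ converges absolutely, and we obtain
\begin{equation}\label{MS}
\mathcal M\ll QT^2+|\Ss|\log n,\qquad \Ss=\sum_{p\in\Pp}\sum_{4p\mid c}\frac{K(c)}{c}\Phi\left(\frac{4\pi n}{c}\right).
\end{equation}
By \eqref{Q} we have $QT^2=n^{1/2}Q^{-2}$. It is therefore enough to prove the following.

\begin{prop}\label{propS}
We have $\Ss\ll n^{1/2+\epsilon}Q^{-1/2}$.
\end{prop}

\section{Treatment of the exponential sum $K(c)$}

We factor $c=rs$, where $4\mid r\mid(2n)^\infty$ and $(s,2n)=1$.

\begin{lem}\label{salie}
For each $r$ there are functions $\eta_\pm$ of period $r$, supported on the integers prime to $r$ and bounded by $O(n^\epsilon)$, such that
$$
K(c)\,e\left(\pm\frac{2n}{c}\right)=r^{3/4}s^{1/2}\eta_\pm(s)\chi(s)\sum_{\substack{ab=s\\(a,b)=1}}e\left(\pm\frac{4n\,\ov{ra}}{b}\right).
$$
\end{lem}

\begin{proof}
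By quadratic reciprocity and the Chinese remainder theorem,
$$
K(c)=K_r(s)\sum_{d\bmod s}\left(\frac ds\right)e\left(\frac{n\ov r(d+\ov d)}{s}\right),
$$
where
$$
K_r(s)=\sum_{d\bmod r}\ov{\varepsilon_d}\left(\frac rd\right)(-1)^{(s-1)(d-1)/4}e\left(\frac{n\ov s(d+\ov d)}{r}\right).
$$
The factor $K_r(s)$ depends only on $s$ modulo $r$, and it splits further over the prime powers dividing $r$. Since $n$ is odd, the factor at $2^\nu\,\|\,r$ is $O(2^{\nu/2})$.

Now let $\varpi^\nu\,\|\,r$ with $\varpi$ an odd prime, so that $\varpi\,\|\,n$. If $\nu=1$, the local factor is a complete sum of Legendre symbols, and it vanishes. If $\nu\ge2$, it is $\varpi$ times a Kloosterman or Sali\'e sum modulo $\varpi^{\nu-1}$ with unit arguments. Its size is then at most $2\varpi^{(\nu+1)/2}\le2\varpi^{3\nu/4}$. Hence $K_r(s)\ll n^\epsilon r^{3/4}$.

By Sali\'e's formula (see \cite{Iw87} or \cite[Chapter 4]{Iw97}), the sum modulo $s$ equals
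$$
\varepsilon_ss^{1/2}\left(\frac{nr}{s}\right)\sum_{\substack{ab=s\\(a,b)=1}}e\left(\pm2n\Big(\frac{\ov{ra}}{b}-\frac{\ov{rb}}{a}\Big)\right).
$$
Either sign may be used, by the symmetry in $a$ and $b$. Moreover, $\varepsilon_s\left(\frac{nr}s\right)$ is $\chi(s)$ times a function of $s$ modulo $r$. The lemma now follows from
\[
\frac{\ov{ra}}{b}+\frac{\ov{rb}}{a}+\frac{\ov{s}}{r}\equiv\frac1c\pmod1.\qedhere
\]
\end{proof}

Lemmas \ref{Phi} and \ref{salie} give
$$
\Ss=(4\pi n)^{1/2}\sum_\pm\sum_rr^{-3/4}\sum_{p\in\Pp}\sum_{\substack{(a,b)=1\\p\mid ab}}\frac{\eta_\pm(ab)\chi(ab)}{ab}\,e\left(\pm\frac{4n\,\ov{ra}}{b}\right)g_\pm\left(\frac{4\pi n}{rab}\right).
$$
Complex conjugation reduces the minus sign to the plus sign. The prime $p$ divides exactly one of $a,b$. Accordingly we replace $(a,b)$ by $(p_1a,p_2b)$, where
$$
(p_1,p_2)=(p,1)\ \text{ in Case I},\qquad(p_1,p_2)=(1,p)\ \text{ in Case II}.
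$$

Next we insert smooth partitions of unity $V(a/A)$ and $V(b/B)$. Here $V$ is supported in $[1,2]$, and $A,B\ge1/2$ run over powers of $\sqrt2$. Put
\begin{equation}\label{Z}
Z=\frac{n}{rQAB}.
$$
We separate the variables in $(pab)^{-1}g_\pm(4\pi n/rpab)$ by Mellin inversion on the range $pab\asymp QAB$. The transform is $O((QAB)^{-1}G(Z)(1+|t|)^{-3})$. It follows that
\begin{equation}\label{ST}
\Ss\ll n^{1/2+\epsilon}\sum_rr^{-3/4}\sum_{A,B}G(Z)\sup\frac{|\Tt|}{1+|t|},
\end{equation}
where
\begin{multline}\label{Tdef}
\Tt=\frac1{QAB}\sum_{p\in\Pp}\alpha_p\sum_{(rp_1a,\,p_2b)=1}V\Big(\frac aA\Big)V\Big(\frac bB\Big)(ab)^{it}\\
\times\eta(pab)\chi(ab)\,e\left(\frac{4n\,\ov{rp_1a}}{p_2b}\right).
\end{multline}
The supremum is over the two cases, over $t\in\Rr$, over coefficients $|\alpha_p|\le1$, and over functions $|\eta|\le1$ of period $r$ supported on the integers prime to $r$.

\begin{prop}\label{propT}
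If $Z\ge Q^{-1/4}$, then
$$
\Tt\ll n^\epsilon(1+|t|)\Big(\frac rQ\Big)^{1/2}\Big(1+\frac Z{T^2}\Big).
$$
\end{prop}

This implies Proposition \ref{propS}. Indeed, $G(Z)(1+Z/T^2)\ll1$ and $\sum_{r\mid(2n)^\infty}r^{-1/4}\ll n^\epsilon$, and only $O(\log^2n)$ pairs $A,B$ have $Z\ge Q^{-1/4}$. For the remaining pairs we use $\Tt\ll1$, and the sum of $G(Z)\le Z^2$ over them is $O(Q^{-1/2}\log n)$.

\section{A smooth sum of Kloosterman fractions}

Fix a smooth function $V_0\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$.

\begin{lem}\label{gram}
Let $q=pp'$ with $p,p'\in\Pp$ distinct, and let $(q_1,q_2)=(q,1)$ or $(1,q)$. Let $m=4nj$ with $1\le|j|\le Q$. Suppose that $A,B\ge1/2$ and $AB\le n$, and put $Y=|m|/(qAB)$. Then the sum
$$
\Gg=\sum_{(q_1a,\,q_2b)=1}V_0\Big(\frac aA\Big)V_0\Big(\frac bB\Big)e\left(\frac{m\,\ov{q_1a}}{q_2b}\right)
$$
satisfies
$$
n^{-\epsilon}\Gg\ll\frac A{q_2}+\frac{B}{q_1^{1/2}(1+Y)^{1/2}}+(AB)^{1/2}\big(1+Y^{-1/4}\big)\big(n^{1/4}+Q(1+Y)^{1/2}\big).
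$$
\end{lem}

\begin{proof}
Note that $(m,q)=1$. Poisson summation in $a$ gives
$$
\Gg=\sum_{(b,q_1)=1}V_0\Big(\frac bB\Big)\frac A{q_2b}\sum_{h\in\Zz}\widehat{V_0}\Big(\frac{hA}{q_2b}\Big)S(m\ov{q_1},h;q_2b).
$$
For $h=0$ we have a Ramanujan sum, which is at most $(m,b)$ in absolute value. These terms contribute $O(n^\epsilon A/q_2)$.

Put $H_0=q_2B/A$. The terms with $|h|>n^\epsilon H_0$ are negligible. For the others we fix the sign of $h$ and insert a factor $V(|h|/H)$, where $1/2\le H\le n^\epsilon H_0$. Call the resulting piece $\Gg_H$. In it, the variable
$$
x=\frac{4\pi\sqrt{|mh|}}{q_2b\sqrt{q_1}}\qquad\text{has size}\qquad X=(YH/H_0)^{1/2}.
$$
As a function of $x/X$ and $|h|/H$, the product of the three weights has fixed compact support and bounded derivatives. By Mellin inversion in $|h|$, it equals
$$
\frac1{2\pi i}\int_{(2)}\varphi_w(x)\Big(\frac H{|h|}\Big)^wdw.
$$
Here $\varphi_w$ is entire in $w$ and supported on $x\asymp X$, and in vertical strips it satisfies $\varphi_w^{(i)}\ll_{i,M}X^{-i}(1+|w|)^{-M}$. Lemma \ref{kuz} now gives
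$$
\Gg_H=Aq_1^{1/2}\sum_f\omega_f\lambda_f(|m|)\frac1{2\pi i}\int_{(2)}\widetilde{\varphi_w}(f)D_f(w)H^wdw.
$$
We move the line of integration to $\Re w=1/2$.

The only poles are those of the Eisenstein series at $w=1\pm it$. The residues of $D_f$ there are $O(|\zeta(1+2it)|)$, and $\widetilde{\varphi_{1\pm it}}(f)$ decays rapidly in $t$. By the bound for $\omega_f$, the poles contribute
$$
\ll n^\epsilon\frac{Aq_1^{1/2}H}{q(1+X)}\ll n^\epsilon\frac{Aq_1^{1/2}H_0}{q(1+Y)^{1/2}}=n^\epsilon\frac{B}{q_1^{1/2}(1+Y)^{1/2}}.
$$
We used here that $H/(1+X)$ increases with $H$.

On the new line, the forms with $T_f>U:=n^\epsilon(1+X)$ are negligible. The Hecke relations give
$$
|\lambda_f(|m|)|\le\sum_{d\mid(n,j)}|\lambda_f(n/d)|\,|\lambda_f(4|j|/d)|.
$$
We apply H\"older's inequality with exponents $2,4,4$ and then Lemma \ref{means}. Since $|j|\le q$, this gives
$$
\sum_{T_f\le U}\omega_f|\lambda_f(|m|)D_f(w)|\ll n^\epsilon|w|^C\,U\big(U+n^{1/4}q^{-1/2}\big).
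$$
The integral therefore contributes
$$
\ll n^\epsilon A(q_1H)^{1/2}\big(1+X^{-1/2}\big)\big(1+X+n^{1/4}q^{-1/2}\big).
$$
This expression also increases with $H$. At $H=H_0$ we have $X=Y^{1/2}$ and $A(q_1H)^{1/2}=(qAB)^{1/2}$. As $q\asymp Q^2$, we arrive at the last term of the lemma.
\end{proof}

\section{The trilinear form and end of the proof}

We now prove Proposition \ref{propT}. Its hypothesis implies that $AB\le n$. We may assume that $r\le Q$, since otherwise the bound $\Tt\ll1$ is enough. We say that the ranges are \emph{unbalanced} if
\begin{equation}\label{unbal}
rB<Q\ \text{ in Case I},\qquad rA(1+Z)^{1/2}<Q\ \text{ in Case II}.
\end{equation}

\subsection{Unbalanced ranges}

Here we use a variant of the P\'olya--Vinogradov inequality.

\begin{lem}\label{PV}
Let $\gamma$ be a function on $\Zz$ of period $d$ with $|\gamma|\le1$. Let $F$ be smooth and supported in $[N,2N]$, where $N\le2n$. Suppose that $F\ll1$ and $F'\ll E/N$ for some $E\ge1$. Then
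$$
\sum_a\chi(a)\gamma(a)F(a)\ll(dEn)^{1/2}\log n.
$$
\end{lem}

\begin{proof}
The character $\chi$ is primitive modulo $n$. Expanding it in additive characters gives $\sum_{1\le a\le2N}\chi(a)e(a\theta)\ll n^{1/2}\log n$, uniformly for $\theta\in\Rr$.

We now expand $\gamma$ and $F$ by Fourier inversion. By Parseval's identity and the Cauchy--Schwarz inequality, the Fourier coefficients of $\gamma$ have $\ell^1$-norm at most $d^{1/2}$, and $\|\widehat F\|_1\ll(\|F\|_2\|F'\|_2)^{1/2}\ll E^{1/2}$.
\end{proof}

In Case I we apply the lemma to the sum over $a$ in \eqref{Tdef}, with $d=rb$ and $E=1+|t|$. By \eqref{Z},
$$
\Tt\ll n^\epsilon(1+|t|)\frac{(rBn)^{1/2}}{A}=n^\epsilon(1+|t|)\frac{(rB)^{3/2}QZ}{n^{1/2}}.
$$
In Case II we first write
$$
e\left(\frac{4n\,\ov{ra}}{pb}\right)=e\left(-\frac{4n\,\ov{pb}}{ra}\right)e\left(\frac{4n}{rapb}\right).
$$
We then apply the lemma to the sum over $b$, with $d=ra$ and $E=1+|t|+Z$. This gives
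$$
\Tt\ll n^\epsilon(1+|t|)\frac{(rA)^{3/2}(1+Z)^{1/2}QZ}{n^{1/2}}.
$$
By \eqref{unbal} and \eqref{Q}, both bounds are $O(n^\epsilon(1+|t|)Q^{-1/2}Z/T^2)$, which is acceptable.

\subsection{The remaining ranges}

We split $\Pp$ into residue classes modulo $r$, and we represent each class by a prime $u>n^2$. Then $u$ is coprime to every $a$ and $b$ that occurs below. This auxiliary prime allows us to remove $r$ from the Kloosterman fractions.

For $p\equiv u\pmod r$ put $j_p=(u-p)/r$. If $(p_1a,p_2b)=1$, define
$$
\psi_p(a,b)=e\left(\frac{4nj_p\,\ov{upa}}{b}\right)\ \text{ in Case I},\qquad\psi_p(a,b)=e\left(\frac{4nj_p\,\ov a}{upb}\right)\ \text{ in Case II}.
$$
Otherwise put $\psi_p(a,b)=0$. The terms of \eqref{Tdef} vanish unless $(ab,r)=1$. For such terms, the identity $j_p/(up)=1/(rp)-1/(ru)$ shows that the exponential in \eqref{Tdef} equals $\psi_p(a,b)$ times
$$
e\left(\frac{4n\,\ov{rua}}{b}\right)\ \text{ in Case I},\qquad e\left(\frac{4n\,\ov a}{rub}-\frac{4n\,\ov{uab}}{r}\right)\ \text{ in Case II}.
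$$
These factors depend on $p$ only through its class, and so does $\eta(pab)$. The Cauchy--Schwarz inequality in $u,a,b$ therefore gives
\begin{equation}\label{CS}
|\Tt|^2\ll\frac{r}{Q^2AB}\sum_u\sum_{a,b}V_0\Big(\frac aA\Big)V_0\Big(\frac bB\Big)\Bigg|\sum_{\substack{p\in\Pp\\p\equiv u\ (r)}}\alpha_p\psi_p(a,b)\Bigg|^2.
\end{equation}
The condition $(ab,2n)=1$ has been dropped by positivity.

We expand the square. The diagonal contributes $O(r/Q)$. If $p\ne p'$ lie in the same class, put $j=(p'-p)/r$ and $q_i=p_ip_i'$. Since $j_pp'-j_{p'}p=uj$, we have in both cases
$$
\psi_p(a,b)\ov{\psi_{p'}(a,b)}=e\left(\frac{4nj\,\ov{q_1a}}{q_2b}\right)
$$
when $(q_1a,q_2b)=1$, and the product vanishes otherwise. The sum over $a,b$ is thus exactly the sum $\Gg$ of Lemma \ref{gram}, with
$$
Y\asymp yZ,\qquad y=r|j|/Q\le1.
$$
Each $j$ arises from $O(Q)$ pairs $p,p'$, and the mean of $y^{-1/2}$ over $1\le|j|\le Q/r$ is bounded. Lemma \ref{gram} and \eqref{Z} now give
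\begin{multline}\label{final}
n^{-\epsilon}|\Tt|^2\ll\frac rQ+\frac1{Q_2B}+\frac1{AQ_1^{1/2}(1+Z)^{1/2}}\\
+\Big(\frac{rQZ}{n}\Big)^{1/2}\big(1+Z^{-1/4}\big)\big(n^{1/4}+Q(1+Z)^{1/2}\big),
\end{multline}
where $(Q_1,Q_2)=(Q^2,1)$ in Case I and $(Q_1,Q_2)=(1,Q^2)$ in Case II.

Since \eqref{unbal} fails, the second and third terms are $O(r/Q)$. By \eqref{Q}, the last term is
$$
\ll\frac{r^{1/2}}{Q}\left(\frac{(1+Z)^{1/2}}{T}+\frac{1+Z}{T^2}\right)\ll\frac rQ\Big(1+\frac Z{T^2}\Big).
$$
This establishes Proposition \ref{propT}. Proposition \ref{propS} and Theorem \ref{main} follow. \qed

\section{Theta series and proof of the corollaries}

To pass from Fourier coefficients to Weyl sums, we need the norms of the theta series of zonal harmonics. Put
$$
\Theta_\ell(\xi)=\sum_{m\ge1}m^{-1/2}W_\ell(m;\xi)^2\min\big(1,2^\ell e^{-m}\big).
$$

\begin{lem}\label{theta1}
For even $\ell\ge2$ we have $W_\ell(n;\xi)^2\ll n^{1/2}\Theta_\ell(\xi)\Ff_\ell(n;4)$.
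\end{lem}

\begin{proof}
The polynomial $|x|^\ell P_\ell(\xi\cdot x/|x|)$ is harmonic. Hence
$$
\vartheta(z)=\sum_{m\ge1}m^{\ell/2}W_\ell(m;\xi)e(mz)
$$
is a cusp form of weight $k=\ell+3/2$ and level $4$. Let $\vartheta_1$ be the subseries over $m\equiv3\pmod 8$, that is, over the vectors with three odd coordinates.

By the theta transformation formula, the six translates of $y^{k/2}|\vartheta(z)|$ under $\mathrm{SL}(2,\Zz)$ are the function itself, together with
$$
\Big(\frac y4\Big)^{k/2}\Big|\vartheta\Big(\frac{z+\nu}4\Big)\Big|\quad(0\le\nu\le3)\qquad\text{and}\qquad2^{3/2}\Big(\frac y4\Big)^{k/2}\Big|\vartheta_1\Big(\frac z4\Big)\Big|.
$$
We integrate their squares over the standard fundamental domain and use Parseval's identity. This gives
$$
\|\vartheta\|^2\ll\sum_{m\ge1}m^\ell W_\ell(m;\xi)^2\int_{\sqrt3/8}^\infty e^{-4\pi my}y^{k-2}dy\ll\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\Theta_\ell(\xi).
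$$
For the second entry in the minimum we used $e^{-2\pi my}\le e^{-m}$, which holds on the range of integration. The lemma follows on expanding $\vartheta$ in an orthonormal basis and applying the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{theta2}
Uniformly in $\xi\in S^2$ and $T\ge1$, we have
$$
\sum_{\substack{2\le\ell\le2T\\ \ell\ \mathrm{even}}}\ell\,\Theta_\ell(\xi)\ll T^2\log^2(2T).
$$
\end{lem}

\begin{proof}
For $m>3T$ we have $2^\ell e^{-m}\le e^{-m/2}$, so these terms contribute $O(1)$. Let $\theta_x$ be the angle between $x$ and $\xi$. Since $\ell$ is even, we may write $W_\ell(m;\xi)$ as a sum over the points with $\theta_x\le\pi/2$, with weights $1$ or $2$. By positivity we then extend the sum of the squares to all $\ell\ge0$, with the weight $(2\ell+1)\beta^\ell$, where $\beta=1-1/(2T)$.

The Poisson kernel satisfies
$$
\sum_{\ell\ge0}(2\ell+1)\beta^\ell P_\ell(u)=\frac{1-\beta^2}{(1-2\beta u+\beta^2)^{3/2}}\ll\frac{T^2}{(1+T^2(1-u))^{3/2}}.
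$$
Also, $P_\ell(\cos\theta)P_\ell(\cos\theta')$ is the mean of $P_\ell(\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\phi)$ over $\phi$. For $\theta,\theta'\in[0,\pi/2]$ we deduce that
$$
\sum_{\ell\ge0}(2\ell+1)\beta^\ell P_\ell(\cos\theta)P_\ell(\cos\theta')\ll\frac{T^2}{(1+T|\theta-\theta'|)^2(1+T(\theta+\theta'))}.
$$
It remains to prove that
\begin{equation}\label{pairs}
\sum_{0<|x|^2=|x'|^2\le3T}\frac{1}{|x|\,(1+T|\theta_x-\theta_{x'}|)^2\,(1+T(\theta_x+\theta_{x'}))}\ll\log^2(2T).
\end{equation}

A term with $x=x'$ is at most $(|x|+T\delta_x)^{-1}$, where $\delta_x$ is the distance from $x$ to the line $\Rr\xi$. The points with $\delta_x\le1$ contribute $O(\log2T)$. For $1\le\delta\ll T^{1/2}$ there are $O(T^{1/2}\delta^2)$ points with $\delta_x\asymp\delta$, so the other points contribute $O(1)$.

If $x\ne x'$, write $x-x'=gv$ with $g\ge1$ and $v$ primitive. Then
$$
g|v|\le|x|(\theta_x+\theta_{x'}),\qquad|\xi\cdot v|\le|x|\,|\theta_x-\theta_{x'}|\ll T|\theta_x-\theta_{x'}|.
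$$
The corresponding term is thus $\ll(Tg|v|)^{-1}(1+|\xi\cdot v|)^{-2}$. The vector $x+x'$ has length $O(T^{1/2})$ and lies in the lattice $v^\perp\cap\Zz^3$, whose covolume is $|v|\ll T^{1/2}$. There are therefore $O(T/|v|)$ choices for it. Hence the terms with $x\neq x'$ contribute
$$
\ll\sum_{g\ll T^{1/2}}\frac1g\sum_{0<|v|\ll T^{1/2}}\frac1{|v|^2(1+|\xi\cdot v|)^2}.
$$
Summing first over a coordinate $v_i$ with $|\xi_i|\ge3^{-1/2}$, we see that $\sum_{|v|\le R}(1+|\xi\cdot v|)^{-2}\ll R^2$ for $R\ge1$. This proves \eqref{pairs}.
\end{proof}

The two lemmas, Theorem \ref{main} and the Cauchy--Schwarz inequality give
\begin{equation}\label{largeT}
\sum_{T\le\ell<2T}|W_\ell(n;\xi)|\ll n^{11/24+\epsilon}T^{1/6}\qquad(1\le T\le n^{1/5}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{disc}]
We apply Lemma \ref{ET} with $T_0=\lfloor n^{1/16}\rfloor$, together with Siegel's bound, and we split the sum over $\ell$ into dyadic ranges $[T,2T)$. By \eqref{smallT}, a range with $T\le n^{1/20}$ contributes
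$$
\ll n^{-1/12+\epsilon}T^{1/2}\le n^{-7/120+\epsilon}.
$$
By \eqref{largeT}, a range with $T>n^{1/20}$ contributes
$$
\ll n^{-1/24+\epsilon}T^{-1/3}\le n^{-7/120+\epsilon}.
$$
Since $1/16>7/120$, the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{caps}]
Let $R=\lfloor1/\rho\rfloor$, and put
$$
F(u)=\Big(R^{-2}\sum_{0\le\ell<R}(2\ell+1)P_\ell(u)\Big)^2=\sum_{0\le\ell<2R}c_\ell P_\ell(u).
$$
For $\theta\le\rho$ and $\ell<R$ we have $P_\ell(\cos\theta)\ge3/4$, so $F(\cos\theta)\ge1/2$. The function $F$ is non-negative and has mean $R^{-2}$, so $|c_\ell|\le(2\ell+1)R^{-2}$. The number of points in a cap with centre $\xi$ is therefore
$$
\ll\rho^2\,\#\Ee(n)+\rho^2\sum_{1\le\ell<2R}\ell\,|W_\ell(n;\xi)|.
$$
The result follows from \eqref{largeT} and the bound $\#\Ee(n)\ll n^{1/2+\epsilon}$.
\end{proof}

\end{document}
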